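\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ed}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wn}[1]{[\![#1]\!]}

\begin{document}
\title{Conductivity of a disordered chain with a noise\\ weaker than any power of the anharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a pinned disordered chain of oscillators with velocity flips at rate $\lambda$ and an anharmonic potential of strength $\lambda'$. The disorder and the harmonic coupling have arbitrary fixed strengths. For polynomial potentials, we prove that the upper and lower Green-Kubo conductivities are both $(D+o(1))\lambda$ as $\lambda,\lambda'\to0$ with
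$$\lambda\ \ge\ \exp\big(-c\,|\log\lambda'|^2/\log|\log\lambda'|\big).$$
The constant $D$ depends only on the law of the disorder. For smooth potentials, the same asymptotics holds when $\lambda'=\mathcal O(\lambda)$. Without noise, we show that the integrated current stays polylogarithmic in $\lambda'$ up to the corresponding quasi-polynomial time. The main tool is a bound of optimal order on the small denominators of the one-dimensional Anderson model.
\end{abstract}

\section{Introduction}

According to Fourier's law, the heat flux in a solid is proportional to the temperature gradient. Computing the coefficient $\kappa$ from the microscopic dynamics is difficult, and especially so close to an insulator. A harmonic chain with random pinnings is such an insulator: its eigenmodes are localized \cite{KS}, and each of them keeps its energy. Transport can be restored by an energy conserving noise, of rate $\lambda$, or by an anharmonic potential, of strength $\lambda'$.

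The first mechanism was studied in \cite{Ber,DVL}. Bernardin and Huveneers \cite{BH} then combined the two. They proved that $\kappa=\mathcal O(\lambda)$ if $\lambda'\le\lambda$ and the pinning is strong enough, and that $\kappa$ is of order $\lambda$ if $\lambda'=0$.

Later work showed that anharmonicity is far less efficient than noise. Huveneers \cite{Huv} treated the atomic limit, where the coupling between oscillators is itself small, with a noise equal to any fixed power of the small parameter. De Roeck, Huveneers and Pro\'sniak \cite{DHP,DHP2} went beyond the atomic limit. For the chain with a quartic on-site potential and no noise, they proved that transport occurs only on time scales larger than any power of $1/\lambda'$. To our knowledge this is the best result for the present model, and it gives no explicit rate. For the random nonlinear Schr\"odinger equation in the atomic limit, with square summable data, Cong, Shi and Zhang \cite{CSZ} reached times $\exp(c|\log\eps|^2/\log|\log\eps|)$. Basko \cite{Bas} predicts for that equation, on non-rigorous grounds, an exponent that is cubic in the logarithms of the small parameters.

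In this article we reach the time scale of \cite{CSZ} at positive temperature and at arbitrary disorder, and we determine the conductivity to leading order whenever the noise acts before that time. Thus, for polynomial potentials, the condition $\lambda\ge\lambda'$ of \cite{BH} is replaced by a condition weaker than $\lambda\ge(\lambda')^n$ for every $n$, and the bound $\mathcal O(\lambda)$ becomes an asymptotic equality. No strong pinning is needed. We do not settle the conjecture of \cite{BH} that $\kappa=\mathcal O(\lambda')$ when $\lambda=0$, and we do not reach Basko's exponent.

The main difficulty lies in the small denominators. In a box of $\ell$ sites, the estimate of \cite{DHP,DHP2} ensures that combinations of $n$ eigenfrequencies are typically larger than $\ell^{-Cn^2}$. We prove the bound $\ell^{-Cn}$, which is optimal up to the value of $C$.

The model and the results are presented in Section \ref{sec:model}. In Section \ref{sec:upper} we derive the upper bounds from an approximate solution of a Poisson equation in a block, which is constructed in Section \ref{sec:poisson}. Two ideas there come from \cite{Huv}: parity in the momenta makes every order of the expansion solvable, and conservation of energy allows one to avoid resonant regions. The expansion in eigenmodes follows \cite{DHP}, and we control it by weighted $\ell^1$ norms as in \cite{CSZ}. Section \ref{sec:small} treats the small denominators. The lower bound is proved in Section \ref{sec:lower}, with a nonlinear extension of the test functions of \cite{Ber,BH}.

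\section{Model and results}\label{sec:model}

\subsection{Model}

\paragraph{The Hamiltonian.}
For $(q,p)\in\R^{2N}$, with fixed boundary conditions $q_0=q_{N+1}=0$, let
$$H=\sum_{x=1}^N\Big(\frac{p_x^2}2+\nu_x\frac{q_x^2}2+\lambda'U(q_x)\Big)+\sum_{x=0}^NW(q_{x+1}-q_x),\qquad W(y)=\frac{y^2}2+\lambda'V(y).$$
We make the following assumptions.
\begin{itemize}
\item The pinnings $(\nu_x)_{x\ge1}$ are i.i.d., with a bounded density supported in $[\nu_-,\nu_+]\subset\,]0,\infty[$.
\item The potentials $U,V$ are even and smooth, all their derivatives have polynomial growth, and $U'',V''$ are bounded from below.
\item The parameter $\lambda'\in[0,1]$ is so small that $\nu_-+\lambda'U''\ge\nu_-/2$ and $W''\ge1/2$.
\end{itemize}
This covers the potentials of \cite{BH}, and all even polynomials with positive leading coefficient. For an interval $\Lambda$, let $\Phi_\Lambda$ be the $\Lambda\times\Lambda$ matrix with entries $(2+\nu_x)\delta_{x,y}-\delta_{|x-y|,1}$. We drop the index when it is clear. The spectrum of $\Phi$ is simple and lies in $I=[\nu_-,\nu_++4]$.

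\paragraph{The dynamics.}
Let $\sigma_x$ change $p_x$ into $-p_x$. The process $(X^t)_{t\ge0}$ has generator $L=A+\lambda S$, where
$$A=\sum_xA_x,\qquad A_x=p_x\partial_{q_x}-(\partial_{q_x}H)\partial_{p_x},\qquad Sf=\sum_x(f\circ\sigma_x-f).$$

\paragraph{Expectations.}
The temperature $T>0$ is fixed, and $\mu$ is the Gibbs measure, with density proportional to $\ed^{-H/T}$. We write $\E$ for the expectation of the process started from $\mu$, and $\E_\nu$ for the expectation over the pinnings. The symbol $\|\cdot\|$ denotes the $L^2$ norm for $\mu$ or $\E$. Unless stated otherwise, constants $C,c>0$ depend only on $T,U,V$ and the law of the pinnings.

The measure $\mu$ is centered, and the Hessian of $H$ is at least $\min(1,\nu_-/2)$. The Brascamp-Lieb inequalities \cite{BL} therefore give
\begin{equation}\label{BL}
\Var_\mu f\le C\|\nabla f\|^2,\qquad \|\langle v,(q,p)\rangle\|_{L^k(\mu)}\le C\sqrt k\,|v|\quad(v\in\R^{2N},\ k\ge1),
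\end{equation}
uniformly in $N$, $\lambda'$ and the pinnings.

In $L^2(\mu)$, $A$ is antisymmetric and $S$ is symmetric. On functions that are odd in $k$ given momenta and even in all the others, $-S$ acts as multiplication by $2k$. Let $\Pi$ be the orthogonal projection on $\ker S$, and put
$$\mathcal E(f)=\mu(f\cdot(-S)f),\qquad \|f\|_{-1}^2=\mu(f\cdot(-S)^{-1}f)\le\tfrac12\|f\|^2\quad(\text{if }\Pi f=0).$$
We call $f$ \emph{even} or \emph{odd} according to its parity under $p\mapsto-p$. Odd functions satisfy $\Pi f=0$. Two functions that are annihilated by $\Pi$ and involve disjoint sets of momenta are orthogonal.

\paragraph{The current.}
The local energy $e_x$ consists of the on-site terms of $H$ at $x$ and half of each adjacent bond energy; the two boundary bonds are counted in full. For all real numbers $\psi_x$,
\begin{equation}\label{conservation}
A\sum_{x=1}^N\psi_xe_x=\sum_{x=1}^{N-1}(\psi_{x+1}-\psi_x)j_x,\qquad j_x=-\frac{p_x+p_{x+1}}2\,W'(q_{x+1}-q_x).
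\end{equation}
Moreover $Se_x=0$ and $\|\sum_x\psi_xj_x\|^2\le C\sum_x\psi_x^2$. The total current is $J=\sum_{x=1}^{N-1}j_x$.

\subsection{Results}

With the normalization of \cite{BH}, let
$$\kappa_{t,N}=\frac1{T^2Nt}\,\E\Big(\int_0^tJ(X^s)\,\dd s\Big)^2,\quad
\overline\kappa=\limsup_{t\to\infty}\limsup_{N\to\infty}\kappa_{t,N},\quad
\underline\kappa=\liminf_{t\to\infty}\liminf_{N\to\infty}\kappa_{t,N}.$$
For $\lambda'>0$ we do not prove that $\underline\kappa=\overline\kappa$.

Let us define the constant $D$. Call a real antisymmetric $\Lambda\times\Lambda$ matrix $M$ \emph{admissible} if $M_{x,x+1}=1$ for all $x$, and if $M_{x,y}=0$ whenever $|x-y|\ge2$ and $x$ or $y$ is an endpoint of $\Lambda$. Set
\begin{equation}\label{defR}
R_\Lambda=\min_{M\text{ admissible}}\ \sum_{x\ne y}[M,\Phi_\Lambda]_{x,y}^2 .
\end{equation}
For the tridiagonal admissible matrix, the only off-diagonal entries of the commutator are $\nu_{x+1}-\nu_x$, at $(x,x+1)$ and $(x+1,x)$. The other entries of an admissible $M$ contribute a matrix supported in $\Lambda\times\Lambda$, even if $\Phi_\Lambda$ is replaced by the matrix of a larger interval. So, when admissible matrices on $[a,b]$ and $[b,c]$ are glued, the sums in \eqref{defR} add up. Hence $R_{[a,c]}\le R_{[a,b]}+R_{[b,c]}$. By Kingman's subadditive ergodic theorem, $R_{[1,\ell]}/\ell$ converges almost surely and in $L^1$ to a constant $\rho\le4\Var(\nu_1)$. We check in Subsection \ref{sub:loc} that $\rho>0$, and we put
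$$D=16/\rho .$$

Theorems \ref{th:smooth} and \ref{th:poly} hold for almost every realization of the pinnings. The null set does not depend on $\lambda,\lambda'$, and all the bounds are deterministic.

\begin{Theorem}\label{th:smooth}
For every $\lambda>0$ one has $\underline\kappa\ge c\lambda/(1+\lambda^2)$. Moreover
\begin{align}
\underline\kappa&\ge(D-o(1))\,\lambda&&\text{as }(\lambda,\lambda')\to0,\label{lower}\\
\overline\kappa&\le(D+o(1))\,\lambda+\frac{o(\lambda'^2)}\lambda&&\text{as }\lambda'\to0,\text{ uniformly in }\lambda>0.\label{uppersmooth}
\end{align}
In particular, $\underline\kappa/\lambda$ and $\overline\kappa/\lambda$ tend to $D$ as $\lambda\to0$ with $\lambda'=\mathcal O(\lambda)$.
\end{Theorem}

Our main result shows that, for polynomial potentials, the noise may be much weaker.

\begin{Theorem}\label{th:poly}
Assume that $U$ and $V$ are polynomials. There exists $c_0>0$ such that, with
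$$\Theta(\lambda')=\exp\Big(-c_0\frac{|\log\lambda'|^2}{\log|\log\lambda'|}\Big),$$
the following holds as $\lambda'\to0$, uniformly in $\lambda>0$:
\begin{equation}\label{upperpoly}
\overline\kappa\le(D+o(1))\,\lambda+\frac{\Theta(\lambda')^3}\lambda .
\end{equation}
In particular, $\underline\kappa/\lambda$ and $\overline\kappa/\lambda$ tend to $D$ as $(\lambda,\lambda')\to0$ with $\lambda\ge\Theta(\lambda')$. Moreover, for small $\lambda'>0$, all $\lambda\ge0$ and all $t>0$,
\begin{equation}\label{finitetime}
\limsup_{N\to\infty}\kappa_{t,N}\le C\lambda+\frac{|\log\lambda'|^C}t+t\,\Theta(\lambda')^3 .
\end{equation}
\end{Theorem}

\noindent\textbf{Remarks.}
1. Take $\lambda=0$ in \eqref{finitetime}. For the Hamiltonian dynamics, the variance per site of the integrated current is then at most $|\log\lambda'|^C$ for all $t\le1/\Theta(\lambda')$, with a new constant $C$.

\noindent
2. Since $\kappa_{t,N}\le Ct$, Fatou's lemma shows that the proofs give the same bounds for the disorder averaged conductivity considered in \cite{BH}.

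\noindent
3. For $\lambda'=0$, the proof gives $\overline\kappa\le D\lambda$ for every $\lambda>0$. Already in this case, the convergence of $\kappa/\lambda$ sharpens Theorem 2 of \cite{BH}.
\medskip

The third result concerns the harmonic chain alone. Let $\omega_1^2<\dots<\omega_\ell^2$ be the eigenvalues of $\Phi_{[1,\ell]}$, with $\omega_k>0$. For $m\in\Z^\ell$, write $|m|=\sum_k|m_k|$.

\begin{Theorem}\label{th:small}
For $\ell$ large, with probability at least $1-C/\ell$,
$$\Big|\sum_km_k\omega_k\Big|\ge\ell^{-C|m|}\qquad\text{for all }m\in\Z^\ell\text{ with }1\le|m|\le\ell^{1/3}.$$
The same holds with $\omega_k^2$ in place of $\omega_k$.
\end{Theorem}

\noindent\textbf{Remarks.}
1. The bound is optimal up to the constant. For even $n\le\ell^{1/3}$, there are at least $\ell^{n/3}$ sums of $n/2$ distinct frequencies, and they lie in an interval of length $Cn$. Two of them thus differ by at most $Cn\ell^{-n/3}$.

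\noindent
2. We do not use the statement on $\omega_k^2$. The lack of such an estimate is identified in \cite{DHP2} as the obstacle to treating the nonlinear Schr\"odinger chain. See \cite{FKS,Klo} for earlier work on these combinations.

\begin{proof}[Proof of Theorems \ref{th:smooth}, \ref{th:poly} and \ref{th:small}]
Section \ref{sec:upper} deduces \eqref{uppersmooth}, \eqref{upperpoly} and \eqref{finitetime} from Lemma \ref{lem:poisson}. That lemma is proved in Section \ref{sec:poisson} by means of Theorem \ref{th:small}, which is proved in Section \ref{sec:small}. The lower bounds are obtained in Section \ref{sec:lower}.
\end{proof}

\subsection{Heuristic comments}

This subsection is not used in the proofs. When $\lambda$ is small, the phases of the modes are averaged between two flips. A flip at site $x$ then redistributes energy among the modes $\xi_k$ present at $x$. This suggests an electrical network in which the site $x$ is linked to the mode $k$ by a conductance $\xi_k(x)^2$. Up to normalization, $\rho$ is the resistance per unit length of this network, and \eqref{defR} is Thomson's principle for it. The upper bound will use a potential on the network, and the lower bound a flow.

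The scale $\Theta$ arises as follows. It is enough to work in boxes whose length $\ell$ is a power of $|\log\lambda'|$. At order $n$, a step of perturbation theory gains a factor $\lambda'$ and loses a denominator $\ell^{-Cn}$. One can continue until $n\sim|\log\lambda'|/\log\ell$, and the remainder is then about $(\lambda')^n$. At higher orders, some denominators are smaller than the nonlinear shifts of the frequencies, by the first remark after Theorem \ref{th:small}. We therefore expect that going beyond $\Theta$ requires an analysis of the resonances themselves, as in \cite{Bas}.

\section{Upper bound on the conductivity}\label{sec:upper}

We begin with a form of the classical forward-backward martingale estimate (see \cite{KLO}). Here and below, functions are smooth with derivatives of polynomial growth. If $J=AG+f$ with $f$ odd, then
\begin{equation}\label{basic}
\Big\|\frac1{\sqrt t}\int_0^tJ(X^s)\,\dd s\Big\|\le2\sqrt{\frac{\Var_\mu G}t}+\sqrt{2\lambda\,\mathcal E(G)}+\sqrt{\min(t,1/\lambda)}\;\|f\| .
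\end{equation}
Indeed, the reversed process has generator $L^*=-A+\lambda S$. For any function $h$, the variables
\begin{equation}\label{mart}
\begin{split}
\mathcal M_t(h)&=h(X^t)-h(X^0)-\int_0^tLh(X^s)\,\dd s,\\
\mathcal M^*_t(h)&=h(X^0)-h(X^t)-\int_0^tL^*h(X^s)\,\dd s
\end{split}
\end{equation}
are terminal values of a forward and a backward martingale, each of variance $2\lambda t\,\mathcal E(h)$. The first two terms in \eqref{basic} come from
$$\int_0^tAG(X^s)\,\dd s=G(X^t)-G(X^0)-\tfrac12\big(\mathcal M_t(G)-\mathcal M^*_t(G)\big).$$
For $\lambda>0$ and $h=(-S)^{-1}f$, we have $\int_0^tf(X^s)\,\dd s=(\mathcal M_t(h)+\mathcal M_t^*(h))/2\lambda$. The squared norm of this integral is thus at most $2t\|f\|_{-1}^2/\lambda\le t\|f\|^2/\lambda$. It is also at most $t^2\|f\|^2$, and \eqref{basic} follows.

\begin{proof}[Proof of \eqref{uppersmooth}, \eqref{upperpoly} and \eqref{finitetime}]
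Let $\eps>0$ be small, let $\lambda'\le\eps$, and let $\ell=\lceil|\log\eps|^4\rceil$. Call the block $i\ell+\{1,\dots,\ell\}$, $i\ge1$, \emph{good} if its pinnings belong to the event $\mathcal G_\ell$ of Lemma \ref{lem:poisson} below. Blocks are good independently, with a probability that tends to $1$ as $\eps\to0$.

Let $y_1<y_2<\dots$ be the right endpoints of the good blocks, and put $y_0=\ell$ and $w_m=y_m-y_{m-1}$. Sums over $m$ will run over $1\le m\le m_N$, where $m_N$ is the last index with $y_m<N$. The variables $w_m/\ell$ are i.i.d.\ and geometric. By the law of large numbers, almost surely $y_{m_N}/N\to1$ and
\begin{equation}\label{lln}
\lim_N\frac1N\sum_mw_m^2=(1+o(1))\,\ell,\qquad\lim_N\frac1N\sum_mw_m^3\le C\ell^2,
\end{equation}
where $o(1)$ refers to $\eps\to0$.

Let $\chi^m,u_m,r_m$ be given by Lemma \ref{lem:poisson} in the $m$-th good block, and extend $\chi^m$ by $0$ to the left of this block. Define
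$$\psi_x=x-y_{m-1}-w_m\chi_x^m\qquad(y_{m-1}\le x\le y_m,\ m\le m_N),$$
and $\psi_x=0$ elsewhere. This is consistent, since the expression vanishes at both ends of each interval. Also $|\psi_x|\le w_m$ on the $m$-th interval. By \eqref{conservation}, $J=AG+f$ with
$$G=\sum_x\psi_xe_x+\sum_mw_mu_m,\qquad f=\sum_mw_mr_m+\sum_{x<y_0\text{ or }x\ge y_{m_N}}j_x .$$
The last sum has squared norm $o(N)$. The functions $r_m$ are odd and involve disjoint sets of momenta, so they are orthogonal. Since flips preserve each $e_x$, we have $\mathcal E(G)=\sum_mw_m^2\mathcal E(u_m)$. Finally, by \eqref{BL},
$$\Var_\mu G\le C\sum_m\big(w_m^3+w_m^2\|\nabla u_m\|^2\big).$$
Inserting \eqref{lln} and \eqref{poisson} into \eqref{basic}, we get
\begin{equation}\label{master}
\limsup_{N\to\infty}\sqrt{\kappa_{t,N}}\le\frac{\ell^C}{\sqrt t}+\sqrt{(D+o(1))\lambda}+C\sqrt{\min(t,1/\lambda)}\;\mathcal R(\eps).
\end{equation}
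If $\lambda'=0$, let $t\to\infty$ and then $\eps\to0$, to obtain $\overline\kappa\le D\lambda$. Otherwise take $\eps=\lambda'$. For polynomial potentials and $c_0$ small, \eqref{master} implies \eqref{finitetime}. In all cases, for $0<\theta\le1$,
$$\overline\kappa\le(1+\theta)(D+o(1))\lambda+\frac{C\,\mathcal R(\eps)^2}{\theta\lambda}.$$
The choice $\theta=\mathcal R(\eps)/\eps$ gives \eqref{uppersmooth}. The choice $\theta=\mathcal R(\eps)$ gives \eqref{upperpoly}.
\end{proof}

\section{Poisson equation in a block}\label{sec:poisson}

Consider $\ell$ consecutive sites in the interior of the chain, and relabel them $\Lambda=\{1,\dots,\ell\}$. The operator $A$ and the measure $\mu$ remain those of the whole chain. For $\chi\in\R^\ell$, put $j_\chi=\sum_{x=1}^{\ell-1}(\chi_{x+1}-\chi_x)j_x$.

\begin{Lemma}\label{lem:poisson}
There are events $\mathcal G_\ell$, depending only on $\nu_1,\dots,\nu_\ell$ and of probability tending to $1$, with the following property. Let $\eps>0$ be small, $\ell=\lceil|\log\eps|^4\rceil$ and $\lambda'\le\eps$. On $\mathcal G_\ell$, there exist $\chi\in[0,1]^\ell$ with $\chi_1=0$, $\chi_\ell=1$, and an even polynomial $u$ in $(q_x,p_x)_{x\in\Lambda}$, such that $r=j_\chi-Au$ and $u$ satisfy
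\begin{equation}\label{poisson}
\mathcal E(u)\le\frac{T^2(D+o(1))}{2\ell},\qquad\|\nabla u\|\le\ell^C,\qquad\|r\|^2\le\frac{\mathcal R(\eps)^2}\ell .
\end{equation}
Here $0<\mathcal R(\eps)=o(\eps)$. If $U,V$ are polynomials, one can take
$$\mathcal R(\eps)=\exp\big(-c|\log\eps|^2/\log|\log\eps|\big).$$
The bounds are uniform in $N$, $\lambda'$, the position of the block and the pinnings.
\end{Lemma}

Note that $r$ is odd and involves only the momenta in $\Lambda$.

\subsection{Localization, and positivity of $\rho$}\label{sub:loc}

Let $(\xi_k)$ be a real orthonormal basis of eigenvectors of $\Phi=\Phi_\Lambda$, with eigenvalues $E_k=\omega_k^2$. The \emph{center} $x_k$ is a point where $|\xi_k|$ is maximal. We use two known results, both valid for any bounded, compactly supported density. The first is the Kunz-Souillard bound (\cite{KS}; see also \cite{Dam} and \cite[Section 4.3]{BH}): for some $\gamma>0$, uniformly in $\ell$,
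\begin{equation}\label{KS}
\E_\nu\sum_k|\xi_k(x)\xi_k(y)|\le C\ed^{-2\gamma|x-y|}.
\end{equation}
The second is Minami's bound \cite{Min}: a given interval of length $h$ contains two or more eigenvalues with probability at most $C\ell^2h^2$.

By \eqref{KS}, the sum $\sum_{x,y,k}\ed^{\gamma|x-y|}|\xi_k(x)\xi_k(y)|$ is at most $\ell^2$ with probability $1-\mathcal O(1/\ell)$. We also have $|\xi_k(x_k)|\ge\ell^{-1/2}$. Covering $I$ by $C\ell^3$ overlapping intervals of length $2\ell^{-3}$, we conclude that, with probability at least $1-C/\ell$,
\begin{equation}\label{loc}
|\xi_k(x)|\le\ell^3\ed^{-\gamma|x-x_k|}\quad\text{for all }x,k,\qquad|E_j-E_k|\ge\ell^{-3}\quad\text{for all }j\ne k .
\end{equation}

Let $|\cdot|_2$ be the Hilbert-Schmidt norm and $\dagger$ the transposition. For $\chi,\phi\in\R^\ell$, put
\begin{equation}\label{defZ}
Z=\diag(\chi)-\sum_k\phi_k\,\xi_k\xi_k^\dagger,\qquad\text{so that}\qquad|Z|_2^2=\sum_{x,k}\xi_k(x)^2(\chi_x-\phi_k)^2 .
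\end{equation}

To see that $\rho>0$, take $\chi_x=x$ and $\phi_k=\sum_yy\,\xi_k(y)^2$. Jensen's inequality and \eqref{KS} give $\E_\nu|Z|_2^2\le C\ell$. The matrix $Q=\diag(\chi)-Z$ commutes with $\Phi$. For admissible $M$, the diagonal of $[M,\Phi]$ is $(-2,0,\dots,0,2)$. Therefore
$$0=\Tr(Q[M,\Phi])=2(Q_{\ell,\ell}-Q_{1,1})-\sum_{x\ne y}Z_{x,y}[M,\Phi]_{x,y}.$$
It follows that $2(\ell-1-2|Z|_2)\le|Z|_2\sqrt{R_\Lambda}$. So $R_\Lambda\ge c\ell$ with probability at least $1/2$ for large $\ell$, and $\rho>0$.

Choose $\eta_\ell\to0$ so slowly that $R_\Lambda\ge(1-\eta_\ell)\rho\ell$ with probability tending to $1$. We define $\mathcal G_\ell$ as the event where this inequality, \eqref{loc} and the conclusion of Theorem \ref{th:small} all hold. We work on $\mathcal G_\ell$ until the end of this section.

\subsection{An optimal profile}

Let $b=\lceil\ell^{3/4}\rceil$, and let $\partial(x)=\min(x-1,\ell-x)$.

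\begin{Lemma}\label{lem:profile}
For large $\ell$, there exist $\chi,\phi\in[0,1]^\ell$ such that
\begin{itemize}
\item $\chi_x=0$ if $x\le1+3b$, and $\chi_x=1$ if $x\ge\ell-3b$;
\item $\phi_k=0$ if $x_k\le1+2b$, and $\phi_k=1$ if $x_k\ge\ell-2b$;
\item $|Z|_2^2\le(4+o(1))/(\rho\ell)$ and $\sum_x(\chi_{x+1}-\chi_x)^2\le C/\ell$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $M$ be a minimizer in \eqref{defR}, and let $Y$ be the off-diagonal part of $-2[M,\Phi]/R_\Lambda$. Then $Y$ is symmetric and $|Y|_2^2=4/R_\Lambda$. Minimality gives
$$\Tr(M'[\Phi,Y])=\Tr(Y[M',\Phi])=0$$
for every difference $M'$ of admissible matrices. So the antisymmetric matrix $[\Phi,Y]$ vanishes at $(x,y)$ whenever $|x-y|\ge2$ and $x,y\notin\{1,\ell\}$. Consequently
$$-2=\Tr(Y[M,\Phi])=\Tr(M[\Phi,Y])=-2\sum_x[\Phi,Y]_{x,x+1}.$$
Define $\chi^0$ by $\chi_1^0=0$ and $\chi^0_{x+1}-\chi^0_x=[\Phi,Y]_{x,x+1}$. Then $\chi^0_\ell=1$, and
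$$\sum_x(\chi^0_{x+1}-\chi^0_x)^2\le C|Y|_2^2\le C/\ell .$$
The symmetric matrix $Q=Y+\diag(\chi^0)$ has norm at most $C$. By construction, $[\Phi,Q]$ is supported on the rows and columns $1$ and $\ell$. Put $\phi^0_k=\langle\xi_k,Q\xi_k\rangle$.

Write $\mathcal O_*$ for quantities bounded by $C\ed^{-cb}$. If $j\ne k$ and $\partial(x_j),\partial(x_k)\ge b/2$, then by \eqref{loc},
$$\langle\xi_j,Q\xi_k\rangle=\frac{\langle\xi_j,[\Phi,Q]\xi_k\rangle}{E_j-E_k}=\mathcal O_* .$$
Let $\partial(x)\ge b$. The modes with $\partial(x_j)<b/2$ satisfy $\xi_j(x)=\mathcal O_*$. For $\partial(x_k)\ge b/2$, expanding $Q\xi_k$ in the eigenbasis thus gives $(Q\xi_k)(x)=\phi_k^0\xi_k(x)+\mathcal O_*$, that is,
$$(\phi^0_k-\chi_x^0)\,\xi_k(x)=(Y\xi_k)(x)+\mathcal O_* .$$
Squaring and summing, we obtain
\begin{equation}\label{bulk}
\sum_{x:\,\partial(x)\ge b}\ \sum_k\xi_k(x)^2(\chi_x^0-\phi_k^0)^2\le|Y|_2^2+\mathcal O_* .
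\end{equation}

It remains to flatten the profile near the ends. By the Cauchy-Schwarz inequality, $|\chi^0_x|\le C\sqrt{b/\ell}$ for $x\le1+3b$. For $x_k\le1+2b$, \eqref{loc} then gives
$$|\phi_k^0|\le|Y|_2+\sum_x\xi_k(x)^2|\chi_x^0|\le C\sqrt{b/\ell}.$$
The same holds for $1-\chi^0$ and $1-\phi^0$ at the right end. Let $\eta=C\sqrt{b/\ell}$ dominate these bounds. Let $F$ equal $0$ below $\eta$, equal $1$ above $1-\eta$, and be affine in between. Put $\chi_x=F(\chi_x^0)$ and $\phi_k=F(\phi_k^0)$.

The first two properties now hold. Together with \eqref{loc}, they show that the sites with $\partial(x)<b$ contribute $\mathcal O_*$ to \eqref{defZ}. The Lipschitz constant of $F$ is $1+o(1)$, so the third property follows from \eqref{bulk}.
\end{proof}

\subsection{Eigenmode expansion}

If $U,V$ are polynomials, put $\tilde U=U$ and $\tilde V=V$. Otherwise fix $\delta>0$. By \eqref{BL}, there is $c_1>0$ such that $\mu(\ed^{4c_1y^2})\le C$ for $y=q_x$ and for $y=q_{x+1}-q_x$. Polynomials are dense, for the norm $\sup_y|f(y)|\ed^{-c_1y^2}$, among continuous functions of polynomial growth (Bernstein's approximation problem for a Gaussian weight, see \cite{Lub}). So there are even polynomials $\tilde U,\tilde V$ with
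\begin{equation}\label{approx}
|(U-\tilde U)''(y)|+|(V-\tilde V)''(y)|\le\delta\,\ed^{c_1y^2}.
\end{equation}
In this subsection, constants may depend on $\tilde U,\tilde V$. Let $d_*\ge2$ bound their degrees.

On functions of the variables in $\Lambda$, we decompose
$$A=A_0+\lambda'A_1+\lambda'A_{err}+B,\qquad j_\chi=j^0+\lambda'j^1+\lambda'j^{err}.$$
Here $A_0=\langle p,\nabla_q\rangle-\langle\Phi q,\nabla_p\rangle$ and $A_1=-\sum_{x\in\Lambda}F_x\partial_{p_x}$, where
$$F_x=\tilde U'(q_x)+\tilde V'(q_x-q_{x-1})-\tilde V'(q_{x+1}-q_x),$$
with $q_0$ and $q_{\ell+1}$ replaced by $0$. The operator $A_{err}=-\sum_xF_x^{err}\partial_{p_x}$ is defined likewise from $U-\tilde U$ and $V-\tilde V$. The current is split in the same way. The coupling to the rest of the chain is
$$B=\big(W'(q_1)-W'(q_1-q_0)\big)\partial_{p_1}+\big(W'(q_{\ell+1}-q_\ell)-W'(-q_\ell)\big)\partial_{p_\ell}.$$

\paragraph{A norm on polynomials.}
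The variables $a_k=\omega_k\langle\xi_k,q\rangle+\mathrm i\langle\xi_k,p\rangle$ satisfy $A_0a_k=-\mathrm i\omega_ka_k$, and
$$q_x=\sum_k\xi_k(x)\frac{a_k+\bar a_k}{2\omega_k},\qquad p_x=\sum_k\xi_k(x)\frac{a_k-\bar a_k}{2\mathrm i}.$$
Let $d(x)=\max(0,2b-\partial(x))$, a $1$-Lipschitz function. For a polynomial $f=\sum f_{\alpha\beta}a^\alpha\bar a^\beta$, put
$$|f|_1=\sum|f_{\alpha\beta}|,\qquad\wn f=\sum|f_{\alpha\beta}|\max_{k:\,\alpha_k+\beta_k>0}\ed^{\gamma d(x_k)},$$
where an empty maximum equals $1$. Then $|f|_1\le\wn f$ and $\wn{fg}\le\wn f\,|g|_1+|f|_1\wn g$.

By \eqref{loc}, $|F_x|_1\le\ell^C$ and $\wn{F_x}\le\ell^C\ed^{\gamma d(x)}$. Since $A_1a_k=-\mathrm i\sum_x\xi_k(x)F_x$, a second use of \eqref{loc} gives $|A_1a_k|_1\le\ell^C$ and $\wn{A_1a_k}\le\ell^C\ed^{\gamma d(x_k)}$. Also
$$|\partial_{p_x}a_k|=|\xi_k(x)|\le\ell^3\ed^{-\gamma d(x)}\ed^{\gamma d(x_k)}.$$
By Leibniz's rule, for $\deg f\le\ell$,
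\begin{equation}\label{A1}
\wn{A_1f}\le\ell^C\wn f,\qquad|\partial_{p_1}f|_1+|\partial_{p_\ell}f|_1\le\ell^C\ed^{-2\gamma b}\wn f .
\end{equation}

Now let $n\ge1$ satisfy $3d_*n\le\ell^{1/3}$, and let $\deg f\le3d_*n$. By \eqref{BL} and H\"older's inequality,
\begin{equation}\label{L4}
\|f\|_{L^4(\mu)}+\|\nabla f\|_{L^4(\mu)}\le\ell^{Cn}|f|_1 .
\end{equation}
Suppose moreover that $f$ is real and odd. The map $p\mapsto-p$ exchanges $a_k$ and $\bar a_k$, so $f_{\alpha\beta}=-f_{\beta\alpha}$, and in particular $f_{\alpha\alpha}=0$. Hence
$$A_0^{-1}f:=\sum_{\alpha\ne\beta}\frac{f_{\alpha\beta}}{\mathrm i\langle\beta-\alpha,\omega\rangle}\,a^\alpha\bar a^\beta$$
is a real even polynomial that $A_0$ maps to $f$. By Theorem \ref{th:small},
\begin{equation}\label{A0}
\wn{A_0^{-1}f}\le\ell^{Cn}\wn f .
\end{equation}

\paragraph{The harmonic solution.}
Let $\chi,\phi$ be given by Lemma \ref{lem:profile}. Let $e_x^0$ be the local energies of the harmonic chain on $\Lambda$ with fixed ends, and define
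$$u_0=\sum_x\chi_xe_x^0-\frac12\sum_k\phi_k|a_k|^2 .$$
Then $A_0u_0=j^0$ by \eqref{conservation}. The function $u_0$ is the sum of $\frac12\langle p,Zp\rangle$ and a function of $q$. Therefore
\begin{equation}\label{Eu0}
\mathcal E(u_0)=2T^2\sum_{x\ne y}Z_{x,y}^2\le\frac{(8+o(1))T^2}{\rho\ell}=\frac{T^2(D+o(1))}{2\ell}.
\end{equation}

We claim that $\wn{u_0}\le\ell^C$. Consider a monomial containing a mode $k$ with $d(x_k)>0$, and suppose that $x_k$ is near the left end. As $\phi_k=0$, only the first sum contributes to its coefficient. That sum involves only sites $x\ge1+3b$, so the coefficient is at most $\ell^C\ed^{-\gamma d(x_k)}$. Near the right end, use instead
$$u_0=\frac12\sum_k(1-\phi_k)|a_k|^2-\sum_x(1-\chi_x)e_x^0 .$$
All coefficients are at most $\ell^C$ and there are $\mathcal O(\ell^2)$ monomials, which proves the claim. We also have $\wn{j^1}\le\ell^C$, because $j^1$ involves only sites with $d(x)=0$.

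\paragraph{Higher orders.}
Put
$$u_1=A_0^{-1}(j^1-A_1u_0),\qquad u_{i+1}=-A_0^{-1}A_1u_i\quad(1\le i<n),\qquad u=\sum_{i=0}^n\lambda'^{\,i}u_i .$$
These definitions make sense, since $A_1$ maps even polynomials to odd ones and $\deg u_i\le d_*(i+1)$. Choose
$$n=\lfloor c_2|\log\eps|/\log\ell\rfloor .$$
For small $\eps$ we have $n\ge1$ and $3d_*n\le\ell^{1/3}$. If $c_2>0$ is small enough, then \eqref{A1} and \eqref{A0} give
$$\wn{u_i}\le\eps^{-i/4}\quad(1\le i\le n),\qquad\wn{A_1u_n}\le\eps^{-(n+1)/4},$$
and the factor $\ell^{Cn}$ in \eqref{L4} is at most $\eps^{-1/4}$. Hence $\wn u\le\ell^C$, and
\begin{equation}\label{higher}
\|u-u_0\|_{L^4(\mu)}+\|\nabla(u-u_0)\|_{L^4(\mu)}\le2\eps^{1/2},\qquad\|\lambda'^{\,n+1}A_1u_n\|\le\eps^{n/2}.
\end{equation}
The coefficients of $B$ are bounded in $L^4(\mu)$, and $b\ge|\log\eps|^3$. So \eqref{A1} and \eqref{L4} also yield
\begin{equation}\label{boundary}
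\|Bu\|\le\ed^{-c|\log\eps|^3}.
\end{equation}

\subsection{Concluding the proof of Lemma \ref{lem:poisson}}

We have $\mathcal E(u-u_0)\le2\ell\|u-u_0\|^2$. So the first bound in \eqref{poisson} follows from \eqref{Eu0} and \eqref{higher}. The second follows from \eqref{higher} and $\|\nabla u_0\|\le\ell^C$. By construction,
$$r=-\lambda'^{\,n+1}A_1u_n-Bu+\lambda'\big(j^{err}-A_{err}u\big).$$
By \eqref{higher} and \eqref{boundary}, the first two terms have norm at most
$$\ell^{-1/2}\exp\big(-c|\log\eps|^2/\log|\log\eps|\big).$$
For polynomial potentials the last term vanishes, and the proof is complete.

For general potentials, let $C$ now denote constants independent of $\delta$. By \eqref{approx} and Lemma \ref{lem:profile}, $\|j^{err}\|^2\le C\delta^2/\ell$. The functions $F^{err}_x$ are odd in $q$, hence centered, and each depends on at most three sites. So \eqref{BL} and \eqref{approx} give $\|\langle v,F^{err}\rangle\|\le C\delta|v|$ for all $v\in\R^\ell$. Since $A_{err}u_0=-\langle p,ZF^{err}\rangle$, we get
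$$\|A_{err}u_0\|^2=T\sum_x\|(ZF^{err})_x\|^2\le C\delta^2|Z|_2^2\le C\delta^2/\ell .$$
Finally, $\|A_{err}(u-u_0)\|\le C_\delta\,\ell\,\eps^{1/2}$ by \eqref{higher}. Thus $\sqrt\ell\,\|r\|\le C\delta\eps$ as soon as $\eps$ is small enough, depending on $\delta$. Letting $\delta$ tend to $0$ slowly with $\eps$, we obtain $\mathcal R(\eps)=o(\eps)$. \hfill$\square$

\section{Small denominators}\label{sec:small}

This section proves Theorem \ref{th:small}. From Section \ref{sec:poisson} we use only the notation and \eqref{loc}. The derivative of $\sum_km_k\omega_k$ with respect to $\nu_x$ is a linear combination of the squares $\xi_k(x)^2$. The main step is to show that such a combination cannot be too small at all sites.

\subsection{Linear combinations of squared solutions}

Consider at most $n$ distinct energies $E_k\in I$, and the transfer matrices
$$\mathsf T_\nu(E)=\begin{pmatrix}2+\nu-E&-1\\1&0\end{pmatrix}.$$
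Let $\mathcal S$ be the space of families $\Sigma=(\Sigma_k)$ of real symmetric $2\times2$ matrices, so that $\dim\mathcal S\le3n$. Given pinnings $\nu_1,\nu_2,\dots$, define $\Sigma(0)=\Sigma$ and
$$\Sigma_k(j)=\mathsf T_{\nu_j}(E_k)\,\Sigma_k(j-1)\,\mathsf T_{\nu_j}(E_k)^\dagger,\qquad o_j(\Sigma)=\sum_k\big(\Sigma_k(j)\big)_{2,2}.$$

\begin{Lemma}\label{lem:obs}
Let $K\ge2\log_2(3n)$ be an integer, and let $0<g\le1$. Suppose that the energies are deterministic, with mutual distances at least $g$. With probability at least $1-\ed^{-nK/2}$,
$$\max_{0\le j\le4nK}|o_j(\Sigma)|\ge g^n\ed^{-CnK}\max_k|\Sigma_k|_2\qquad\text{for all }\Sigma\in\mathcal S .$$
\end{Lemma}

\begin{proof}
Let $E_*=2\max I$, and equip $\mathcal S$ with the Euclidean norm
$$|\Sigma|_*^2=\sum_{i\ge0}E_*^{-2i}\,\Big|\sum_kE_k^i\,\Sigma_k\Big|_2^2 .$$
The map $(\Sigma_k)\mapsto(E_k\Sigma_k)$ has norm at most $E_*$. So one step of the evolution and its inverse have norm at most $C$, for $\nu$ in any fixed bounded set. Also $|o_j(\Sigma)|\le|\Sigma(j)|_*$. Multiplying by a Lagrange polynomial in the energy, we get
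\begin{equation}\label{lagrange}
\max_k|\Sigma_k|_2\le(2E_*/g)^n|\Sigma|_* .
\end{equation}
This is the only place where $g$ enters. Let $O_\nu:\mathcal S\to\R^{4n+1}$ be the map $\Sigma\mapsto(o_j(\Sigma))_{0\le j\le4n}$. Its norm is at most $C^n$.

\medskip\noindent\textbf{First step: one potential that detects every state.}
Let $a=\max I+3$. Define $\nu^*$ by $2+\nu_j^*=a$ for $j\le2n$, and $2+\nu_j^*=a+1$ for $2n<j\le4n$. We claim that
\begin{equation}\label{star}
|\Sigma|_*\le C^n|O_{\nu^*}\Sigma| .
\end{equation}

We use a standard interpolation fact. Let $f$ be analytic and bounded by $1$ on a fixed complex neighbourhood, not necessarily connected, of a fixed compact subset of $\R$. Then the polynomial interpolating $f$ at $p$ distinct points $\zeta_i$ of this set has coefficients whose absolute values sum to at most $C^p$. This is read off from Hermite's formula
$$P(\zeta)=\frac1{2\pi\mathrm i}\oint\frac{f(w)}{\varpi(w)}\,\frac{\varpi(w)-\varpi(\zeta)}{w-\zeta}\,\dd w,\qquad\varpi(w)=\prod_i(w-\zeta_i).$$

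For $E\in I$, let $z=z(E)>2$ solve $z+1/z=a-E$. The first $2n$ transfer matrices have eigenvectors $v_\pm=(z^{\pm1},1)^\dagger$, with eigenvalues $z^{\pm1}$. Put
$$\Gamma_a(E)=v_+v_-^\dagger+v_-v_+^\dagger=\begin{pmatrix}2&a-E\\a-E&2\end{pmatrix}.$$
Write $\Sigma_k=\alpha_kv_+v_+^\dagger+\beta_kv_-v_-^\dagger+\theta_k\Gamma_a$, all matrices being evaluated at $E_k$. With $z_k=z(E_k)$,
$$o_j(\Sigma)=\sum_k\big(\alpha_kz_k^{2j}+\beta_kz_k^{-2j}+2\theta_k\big),\qquad0\le j\le2n .$$

Assume that $|O_{\nu^*}\Sigma|\le1$. Fix a small complex neighbourhood $\Omega$ of $I$, contained in $\{|E|\le3E_*/4\}$. The sets $z^2(I)$, $z^{-2}(I)$ and $\{1\}$ are disjoint, and $E=a-\sqrt\zeta-1/\sqrt\zeta$ is an analytic function of $\zeta$ near the first two. Given $f$ analytic and bounded on $\Omega$, consider the function of $\zeta$ equal to $f(E)$ near one of these two sets, and to $0$ near the other one and near $1$. Interpolating it at the at most $2n+1$ points $z_k^{\pm2}$ and $1$, we obtain
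\begin{equation}\label{test}
\Big|\sum_k\alpha_kf(E_k)\Big|+\Big|\sum_k\beta_kf(E_k)\Big|\le C^n\sup_\Omega|f| .
\end{equation}
Take for $f$ the entries of $E^iv_\pm v_\pm^\dagger$. This shows that $|\Sigma-\Sigma'|_*\le C^n$, where $\Sigma'_k=\theta_k\Gamma_a(E_k)$. In particular $|O_{\nu^*}\Sigma'|\le C^n$.

The state $\Sigma'$ is invariant during the first $2n$ steps. We repeat the argument on the next $2n$ steps, with $a+1$, $\tilde z$, $\tilde v_\pm$ in place of $a$, $z$, $v_\pm$. Pairing on both sides with the vector $(1,-1/\tilde z)$, which is orthogonal to $\tilde v_-$, we find that the coefficient of $\tilde v_+\tilde v_+^\dagger$ in $\Gamma_a$ is
$$\frac2{\tilde z\,(\tilde z-1/\tilde z)^2}.$$
If $\Omega$ is small, this function and its reciprocal are analytic and bounded on $\Omega$. So \eqref{test} also holds for the coefficients $\theta_k$. Hence $|\Sigma'|_*\le C^n$, and \eqref{star} follows.

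\medskip\noindent\textbf{Second step: a random potential detects half of any subspace.}
Let $P$ be a polynomial of degree at most $p$ in one variable, with $p\ge1$, and let $\bar\nu\in\{a-2,a-1\}$. If $\zeta_i$ are the roots of $P$, then $|P(\bar\nu)|\le|P(\nu_1)|\prod_i(1+C/|\nu_1-\zeta_i|)$. As the density is bounded, H\"older's inequality gives
\begin{equation}\label{smallball}
\E_\nu|P(\nu_1)|^{-1/2p}\le C\,|P(\bar\nu)|^{-1/2p},
\end{equation}
with $C$ independent of $p$.

Let $\mathcal V\subset\mathcal S$ be a fixed subspace of dimension $d\ge1$. Let $\Delta(\nu)$ be the product of the squares of the $d$ singular values of $O_\nu|_{\mathcal V}$. This is a Gram determinant, and thus a polynomial of degree at most $4d$ in each of $\nu_1,\dots,\nu_{4n}$. By \eqref{star}, $\Delta(\nu^*)\ge C^{-nd}$. Applying \eqref{smallball} to one variable after the other, we get
$$\E_\nu\Delta^{-1/8d}\le C^n .$$
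So $\Delta\ge\ed^{-Cnd}$ with probability at least $1-\ed^{-3n}$. All singular values are at most $C^n$. On this event, therefore, at most $d/2$ of them are smaller than $\ed^{-C_1n}$, for a suitable constant $C_1$.

\medskip\noindent\textbf{Third step: iteration.}
We cut the $4nK$ steps into $K$ rounds of length $4n$. Put $\mathcal V_0=\mathcal S$. Given $\mathcal V_i$, let $O$ be the observation map of round $i+1$. Let $\mathcal V_i'\subset\mathcal V_i$ be spanned by the right singular vectors of $O|_{\mathcal V_i}$ with singular value smaller than $\ed^{-C_1n}$. Let $\mathcal V_{i+1}$ be the image of $\mathcal V'_i$ under the evolution during this round.

The space $\mathcal V_i$ depends only on the pinnings of the first $i$ rounds, and its dimension does not increase with $i$. By the second step, conditionally on the past, $\dim\mathcal V_{i+1}\le\frac12\dim\mathcal V_i$ with probability at least $1-\ed^{-3n}$. If $\mathcal V_K\ne\{0\}$, this halving has failed at least $K/2$ times. That has probability at most $2^K\ed^{-3nK/2}\le\ed^{-nK/2}$.

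Now let $\Sigma$ satisfy $|o_j(\Sigma)|\le1$ for all $j\le4nK$, and put $\delta_i=\dist(\Sigma(4ni),\mathcal V_i)$ for the norm $|\cdot|_*$. The projection $\Sigma'$ of $\Sigma(4ni)$ on $\mathcal V_i$ satisfies $|O\Sigma'|\le C^n(1+\delta_i)$. It is thus within distance $\ed^{C_1n}C^n(1+\delta_i)$ of $\mathcal V_i'$. Evolving through the round, we get
$$\delta_{i+1}\le\ed^{Cn}(1+\delta_i),\qquad\delta_0=0 .$$
If $\mathcal V_K=\{0\}$, this gives $|\Sigma(4nK)|_*\le\ed^{CnK}$, and then $|\Sigma|_*\le\ed^{CnK}$ with a larger $C$. We conclude by \eqref{lagrange}.
\end{proof}

\subsection{A lower bound on the gradient}

For $m\in\Z^\ell$, let $f_m(\nu)=\sum_km_k\omega_k$. First order perturbation theory gives
$$\partial_{\nu_x}f_m=\sum_k\frac{m_k}{2\omega_k}\,\xi_k(x)^2 .$$
We show that, with probability at least $1-C/\ell$, \eqref{loc} holds and
\begin{equation}\label{gradient}
\max_x|\partial_{\nu_x}f_m|\ge\ell^{-C|m|}\qquad\text{for all }m\text{ with }1\le|m|\le\ell^{1/3}.
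\end{equation}
Lemma \ref{lem:obs} does not apply directly, because the eigenvalues depend on the pinnings. We will use it in a window where this dependence is negligible.

Let $K=\lceil8\log\ell\rceil$. For $1\le n\le\ell^{1/3}$, put $h=4nK$ and consider the windows $\Lambda_y=\{y,\dots,y+h\}\subset\Lambda$. The restriction $\Phi^{(y)}$ of $\Phi$ to $\Lambda\setminus\Lambda_y$ is independent of the pinnings in $\Lambda_y$. Apply Lemma \ref{lem:obs} conditionally on $\Phi^{(y)}$, with the pinnings $\nu_{y+1},\dots,\nu_{y+h}$ and with $g=\ell^{-3}/2$, to each $g$-separated set of at most $n$ eigenvalues of $\Phi^{(y)}$. There are at most $\ell^n$ such sets. So the probability that the conclusion fails for some $n$, some $y$ and some set is at most
$$\sum_{n\ge1}\ell\cdot\ell^n\cdot\ell^{-4n}\le C\ell^{-2}.$$
We assume that it never fails, and that \eqref{loc} holds.

Fix $m$ with $|m|=n$. From now on $k$ ranges over the support of $m$. Let $h'=\lceil C_3n\log\ell\rceil$, with $C_3$ to be chosen. The distance from $\Lambda_y$ to the set of centers $\{x_k\}$ vanishes for some $y$, and changes by at most $1$ when $y$ is shifted by $1$. It is smaller than $h'$ for at most $n(2h'+h+1)=o(\ell)$ values of $y$. For large $\ell$, we can thus choose $y$ so that this distance equals $h'$.

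The restriction of $\xi_k$ to $\Lambda\setminus\Lambda_y$ has norm at least $\ell^{-1/2}$. Its image under $\Phi^{(y)}-E_k$ has norm at most $|\xi_k(y)|+|\xi_k(y+h)|\le2\ell^3\ed^{-\gamma h'}$. So $\Phi^{(y)}$ has an eigenvalue $E_k'$ with
$$|E_k'-E_k|\le\eta:=2\ell^4\ed^{-\gamma h'}.$$
For large $C_3$, the energies $E_k'$ are $g$-separated. Put
$$\Sigma_k=\frac{m_k}{2\omega_k}\,v_kv_k^\dagger,\qquad v_k=\big(\xi_k(y+1),\xi_k(y)\big)^\dagger,\qquad\sigma=\max_k|\Sigma_k|_2 .$$
With the energies $E_k$, the observations of this state are exactly $o_j=\partial_{\nu_{y+j}}f_m$, for $0\le j\le h$. Let $o'_j$ be its observations with the energies $E_k'$. The conclusion of Lemma \ref{lem:obs} holds for all states at once, so it applies to this one. There is thus a constant $C_2$, independent of $C_3$, such that
$$\max_j|o_j'|\ge\ell^{-C_2n}\sigma,\qquad\max_j|o_j-o_j'|\le nC^h\eta\,\sigma\le\ell^{C_2n}\eta\,\sigma .$$
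Choose $C_3$ so that $\eta\le\frac12\ell^{-2C_2n}$. Then $\max_j|o_j|\ge\frac12\ell^{-C_2n}\sigma$.

Finally, one of the centers $x_k$ is within distance $h+h'$ of $y$. The transfer matrices and their inverses are bounded, so $|v_k|\ge C^{-(h+h'+1)}\ell^{-1/2}$ for this mode. Hence $\sigma\ge\ell^{-Cn}$, and \eqref{gradient} is proved.

\subsection{Concluding the proof of Theorem \ref{th:small}}

Fix $x$ and $m$, with $|m|=n\le\ell^{1/3}$, and let $\tau=\ell^{-Cn}$ be the bound in \eqref{gradient}. Freeze all the pinnings except $\nu_x$. We have
$$\partial_{\nu_x}^2E_k=2\,\xi_k(x)^2\sum_{j\ne k}\frac{\xi_j(x)^2}{E_k-E_j},$$
and the eigenvalues are $1$-Lipschitz in $\nu_x$. So $|\partial^2_{\nu_x}f_m|\le Cn\ell^3$ at the points of $[\nu_-,\nu_+]$ within distance $\ell^{-3}/4$ of a point where \eqref{loc} holds.

Cut $[\nu_-,\nu_+]$ into at most $Cn\ell^3/\tau$ intervals, of length at most $c\tau/(n\ell^3)$. Suppose that one of them contains a point where \eqref{loc} holds and $|\partial_{\nu_x}f_m|\ge\tau$. Then $|\partial_{\nu_x}f_m|\ge\tau/2$ on the whole interval, and its subset $\{|f_m|\le\delta\}$ has length at most $4\delta/\tau$. The probability that \eqref{loc}, $|\partial_{\nu_x}f_m|\ge\tau$ and $|f_m|\le\delta$ all hold is therefore at most
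$$Cn\ell^3\delta/\tau^2 .$$
There are $\ell$ choices of $x$, and at most $(2\ell)^n$ choices of $m$. With $\delta=\ell^{-C_4n}$ and $C_4$ large, the sum of these probabilities over $x$, $m$ and $n$ is at most $1/\ell$. Together with \eqref{gradient}, this proves the first statement. For the second one, replace $m_k/2\omega_k$ by $m_k$ throughout. \hfill$\square$

\section{Lower bound on the conductivity}\label{sec:lower}

We need an odd test function $g$ for which $\Pi Ag$ reduces to a boundary term. For $\lambda'=0$, a function of the form $\langle p,M\Phi q\rangle$ has this property. For $\lambda'>0$ it must be corrected exactly, because no bulk term in $\ker S$ can be tolerated as $t\to\infty$.

\paragraph{The test function.}
Fix $\eta>0$. Choose $\ell$ and then a bound $m_*$ such that the minimum \eqref{defR} on $[1,\ell]$, restricted to matrices with entries bounded by $m_*$, has expectation at most $(\rho+\eta)(\ell-1)$. This is possible by the definition of $\rho$ and dominated convergence. Cover $[1,N]$ by consecutive intervals of $\ell$ sites sharing their endpoints, and glue the corresponding minimizers. Use the tridiagonal admissible matrix on the last, incomplete interval. By the ergodic theorem, the resulting matrix $M$ satisfies almost surely
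\begin{equation}\label{glued}
\limsup_{N\to\infty}\frac1N\sum_{x\ne y}[M,\Phi]_{x,y}^2\le\rho+\eta .
\end{equation}
Define
$$g=\sum_{x<y}M_{x,y}(A_x-A_y)\varphi_{x,y},\qquad
\varphi_{x,y}=\begin{cases}p_xp_y/W''(q_y-q_x)&\text{if }y=x+1,\\ p_xp_y&\text{if }y\ge x+2.\end{cases}$$
The function $A_x\varphi_{x,y}$ is odd in $p_y$ and even in all the other momenta, and symmetrically for $A_y\varphi_{x,y}$. Each $A_z$ changes the parity in $p_z$ only. Therefore
$$\Pi A(A_x-A_y)\varphi_{x,y}=-[A_x,A_y]\varphi_{x,y}.$$
The commutator vanishes if $y\ge x+2$, while
$$[A_x,A_{x+1}]=W''(q_{x+1}-q_x)\,\big(p_x\partial_{p_{x+1}}-p_{x+1}\partial_{p_x}\big).$$
Since $M_{x,x+1}=1$, the sum telescopes:
$$\Pi Ag=\sum_{x=1}^{N-1}(p_{x+1}^2-p_x^2)=p_N^2-p_1^2=:\beta .$$
By \eqref{conservation}, $J=A\sum_xx\,e_x$, and $\sum_xx\,e_x\in\ker S$. Hence
\begin{equation}\label{overlap}
\mu(gJ)=-\mu\Big(\beta\sum_xx\,e_x\Big)=-(N-1)T^2 .
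\end{equation}

For $\lambda'=0$, we have $g=\langle p,M\Phi q\rangle$ and $Ag=\frac12\langle p,[M,\Phi]p\rangle$. In general, use $1/W''=1-\lambda'V''/W''$ to write
$$Ag-\beta=\sum_{x<y}[M,\Phi]_{x,y}\,p_xp_y+\lambda'\sum_x(1-\Pi)f_x .$$
Here $f_x$ depends only on the sites within distance $\ell+2$ of $x$, and $\|f_x\|\le C_\eta$. Distant terms of the last sum are orthogonal, and the same is true for the terms of $g$. Since $Sp_xp_y=-4p_xp_y$, we obtain from \eqref{glued}
\begin{equation}\label{costs}
\mathcal E(g)=2\|g\|^2\le C_\eta N,\qquad\limsup_{N\to\infty}\frac1N\|Ag-\beta\|_{-1}^2\le\frac{T^2}8(\rho+\eta)+C_\eta\lambda' .
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem \ref{th:smooth}]
Put $h=g+\lambda^{-1}(-S)^{-1}(Ag-\beta)$. Then $\lambda Sh=L^*g+\beta$. The two parts of $h$ have opposite parities, so
$$\mathcal E(h)=\mathcal E(g)+\lambda^{-2}\|Ag-\beta\|_{-1}^2 .$$
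The backward martingales in \eqref{mart} have zero mean given the final state. Using this first for $h$ and then for $g$, we find
\begin{align*}
\E\big(\mathcal M_s(h)J(X^s)\big)&=\E\big((\mathcal M_s(h)+\mathcal M_s^*(h))J(X^s)\big)\\
&=-2\int_0^s\E\big((L^*g+\beta)(X^{s'})\,J(X^s)\big)\,\dd s'\\
&=2\mu(gJ)-2\,\E\big(g(X^0)J(X^s)\big)+\mathcal O(s\sqrt N).
\end{align*}
In the last line we used $\|\beta\|\le C$ and $\|J\|\le C\sqrt N$.

Let $\mathcal I_t=\int_0^tJ(X^s)\,\dd s$. By the martingale property, the integral of the left hand side over $s\in[0,t]$ is $\E(\mathcal M_t(h)\,\mathcal I_t)$. The Cauchy-Schwarz inequality and \eqref{overlap} then give
$$2t(N-1)T^2-Ct^2\sqrt N\le\|\mathcal I_t\|\,\Big(\sqrt{2\lambda t\,\mathcal E(h)}+2\|g\|\Big).$$
Recall that $\|\mathcal I_t\|=T\sqrt{Nt\,\kappa_{t,N}}$. Divide by $Nt$, let $N\to\infty$, and then let $t\to\infty$. By \eqref{costs},
$$\underline\kappa\ \ge\ \frac{2T^2}{\lambda\limsup_N\mathcal E(h)/N}\ \ge\ \frac{16\,\lambda}{\rho+\eta+C_\eta(\lambda^2+\lambda')}.$$
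With $\eta=1$, this yields $\underline\kappa\ge c\lambda/(1+\lambda^2)$. Letting $(\lambda,\lambda')\to0$ and then $\eta\to0$ along a sequence, we obtain \eqref{lower}.
\end{proof}

\end{document}
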